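\documentclass[reqno]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{ex}{Example}

\numberwithin{equation}{section}

\newcommand{\bla}{\boldsymbol{\lambda}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}

\title{A short proof of the bijection behind the Andrews--Gordon and Bressoud multisums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dousse, Jouhet and Konan explained the sum sides of the Andrews--Gordon and Bressoud identities by a weight- and length-preserving bijection between tuples of partitions and partitions whose consecutive frequencies have bounded sum. We give a short proof of their theorem. We encode a partition by a non-decreasing sequence of integers, and on these sequences the bijection just repeats two operations: add a staircase, then merge in two copies of a partition. The boundary and parity conditions needed in applications are read from the first two entries and from the repeated entries of the sequence.
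\end{abstract}

\maketitle

\section{Introduction}

In this paper a partition is a finite multiset of non-negative integers, called its parts; in particular $0$ may be a part. We identify a partition with its frequency sequence $f=(f_u)_{u\geq0}$, where $f_u$ counts the parts equal to $u$. Its length and its weight are
$$\ell(f)=\sum_{u\geq0}f_u\qquad\text{and}\qquad|f|=\sum_{u\geq0}uf_u.$$
For $r\geq1$, let
$$\cA_r:=\{f : f_u+f_{u+1}\leq r-1\text{ for all }u\geq0\},$$
so that $\cA_1$ contains only the empty partition. We write $(q)_n=(q;q)_n$, where $(x;q)_n=\prod_{0\leq j<n}(1-xq^j)$, and $(x,y,z;q)_\infty=(x;q)_\infty(y;q)_\infty(z;q)_\infty$.

The Rogers--Ramanujan identities are the case $r=2$ of the following result of Gordon~\cite{Go} and Andrews~\cite{A74}.

\begin{Theorem}[Andrews--Gordon identities]\label{th:AG}
Let $r\geq2$ and $1\leq i\leq r$. The generating function by weight of the partitions $f\in\cA_r$ with $f_0=0$ and $f_1\leq i-1$ is
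\begin{equation}\label{eq:AG}
\sum_{s_1\geq\dots\geq s_{r-1}\geq0}\frac{q^{s_1^2+\dots+s_{r-1}^2+s_{i}+\dots+s_{r-1}}}{(q)_{s_1-s_2}\cdots(q)_{s_{r-2}-s_{r-1}}(q)_{s_{r-1}}}=\frac{(q^{2r+1},q^{i},q^{2r+1-i};q^{2r+1})_\infty}{(q)_\infty}.
\end{equation}
\end{Theorem}

Bressoud~\cite{B79,B80} found a companion for even moduli, in which $(q^2;q^2)_{s_{r-1}}$ replaces $(q)_{s_{r-1}}$ and the partitions obey a parity condition. In neither case is it apparent that the multisum counts the partitions in question. What it visibly counts is a set of tuples of partitions, weighted as follows.

\begin{Definition}\label{def:P}
Let $\cP_r$ be the set of $(r-1)$-tuples of partitions $\bla=(\lambda^{(1)},\dots,\lambda^{(r-1)})$. For $\bla\in\cP_r$, put $s_j=\ell(\lambda^{(j)})+\dots+\ell(\lambda^{(r-1)})$ and $s_r=0$, and let $\mu=\mu(s_1,\dots,s_{r-1})$ be the partition with frequency sequence
$$(\underbrace{r-1,0,\dots,r-1,0}_{s_{r-1}\text{ pairs}},\ \dots,\ \underbrace{j,0,\dots,j,0}_{s_j-s_{j+1}\text{ pairs}},\ \dots,\ \underbrace{1,0,\dots,1,0}_{s_1-s_2\text{ pairs}},0,0,\dots).$$
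The length and weight of $\bla$ are $\ell(\bla):=\ell(\mu)$ and $|\bla|:=|\mu|+|\lambda^{(1)}|+\dots+|\lambda^{(r-1)}|$.
\end{Definition}

This is the set $\cP_r$ of Dousse, Jouhet and Konan~\cite{DJK}. They write its elements as pairs $(\mu,\lambda)$, with the $\lambda^{(j)}$ concatenated into one sequence $\lambda$; we omit $\mu$ because $\bla$ determines it. Our purpose is to give a short proof of their main result~\cite[Theorem~1.7]{DJK}.

\begin{Theorem}[Bijection]\label{th:bij}
For every $r\geq2$ there is an explicit bijection $\Lambda:\cP_r\to\cA_r$ which preserves weight and length.
\end{Theorem}

The bijection can be stated at once. Start with the sequence $(0,0,0,\dots)$, and for $j=1,\dots,r-1$ in turn,
\begin{enumerate}
\item[(a)] add $(1,2,3,\dots)$ to the sequence, term by term;
\item[(b)] merge in two copies of every part of $\lambda^{(j)}$, keeping the sequence non-decreasing.
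\end{enumerate}
If $(c_0,c_1,\dots)$ is the result, then $f=\Lambda(\bla)$ is given by
\begin{equation}\label{eq:decode}
f_u=r-1-f_{u-1}-(c_u-c_{u-1})\qquad(u\geq0,\quad f_{-1}=c_{-1}=0).
\end{equation}

For applications one also needs the images of certain subsets of $\cP_r$. They follow from the construction with little further work.

\begin{Corollary}[Boundary and parity conditions]\label{coro:restr}
Let $r\geq2$, $\bla\in\cP_r$ and $f=\Lambda(\bla)$.
\begin{enumerate}
\item Let $0\leq a\leq b\leq r-1$. Then $f_0\leq a$ and $2f_0+f_1\leq a+b$ if and only if, for each $j$, all parts of $\lambda^{(j)}$ are at least $m_j:=\max(j-a,0)+\max(j-b,0)$.
\item Let $\varepsilon$ be an integer. All parts of $\lambda^{(r-1)}$ are congruent to $\varepsilon$ modulo $2$ if and only if, for all $u\geq0$,
\begin{equation}\label{eq:parity}
f_u+f_{u+1}=r-1\ \Longrightarrow\ uf_u+(u+1)f_{u+1}\equiv\varepsilon\pmod2.
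\end{equation}
\end{enumerate}
\end{Corollary}

\begin{Corollary}[Sum sides]\label{coro:GF}
Let $r\geq2$, $0\leq a\leq b\leq r-1$ and $\delta\in\{0,1\}$. Let $\cA_r^{a,b}$ be the set of $f\in\cA_r$ with $f_0\leq a$ and $2f_0+f_1\leq a+b$, and let $\cA_r^{a,b,\delta}$ be its subset defined by~\eqref{eq:parity} with $\varepsilon=a+b+\delta$. Put
$$E(s):=s_1^2+\dots+s_{r-1}^2-(s_1+\dots+s_a)+(s_{b+1}+\dots+s_{r-1}).$$
Then
\begin{align}
\sum_{f\in\cA_r^{a,b}}z^{\ell(f)}q^{|f|}&=\sum_{s_1\geq\dots\geq s_{r-1}\geq0}\frac{z^{s_1+\dots+s_{r-1}}\,q^{E(s)}}{(q)_{s_1-s_2}\cdots(q)_{s_{r-2}-s_{r-1}}(q)_{s_{r-1}}},\label{eq:GF1}\\
\sum_{f\in\cA_r^{a,b,\delta}}z^{\ell(f)}q^{|f|}&=\sum_{s_1\geq\dots\geq s_{r-1}\geq0}\frac{z^{s_1+\dots+s_{r-1}}\,q^{E(s)+\delta s_{r-1}}}{(q)_{s_1-s_2}\cdots(q)_{s_{r-2}-s_{r-1}}(q^2;q^2)_{s_{r-1}}}.\label{eq:GF2}
\end{align}
\end{Corollary}

For $(a,b)=(0,i-1)$ and $z=1$, formula~\eqref{eq:GF1} gives the sum side of~\eqref{eq:AG}, while~\eqref{eq:GF2} gives Bressoud's sum when $\delta=0$, and the sum found in~\cite{DJK} for the partitions of Kur\c{s}ung\"oz~\cite{K16} when $\delta=1$. The cases $a=0$ and $b=r-1$ of Corollary~\ref{coro:restr} yield all six restricted bijections of~\cite[Corollaries~4.2 and~4.4]{DJK}. The general case recovers the interpretation, due to Dousse, Jang and Jouhet~\cite{DJJ}, of the sums in Stanton's non-binomial identities~\cite{St}. The product sides do not involve the bijection, and we do not discuss them further.

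\medskip

Several bijective explanations of the multisum in~\eqref{eq:AG} are known. Burge~\cite{Bu81,Bu82} goes through binary words, which Bressoud~\cite{B89} recast as lattice paths and counted by induction on their height. Warnaar~\cite{W} moves particles along the frequency sequence, and a construction of this kind is also sketched by Feigin, Jimbo, Miwa, Mukhin and Takeyama~\cite[Section~1]{FJMMT}. Jacob and Mathieu~\cite{JM} extract clusters of parts in decreasing order of size, and use a case analysis to find where a cluster must be put back. Kur\c{s}ung\"oz~\cite{K10} uses moves based on the Gordon marking. The proof in~\cite{DJK} starts from Warnaar's moves, builds two recursive maps, and shows by a series of inductions that they have the right images and are mutually inverse. These maps are developed further, in the language of particle motion, in~\cite{DJJ,DJ}.

Our proof is closest to~\cite{DJK}, and it produces the same bijection. The elementary operation we use, inserting or deleting two adjacent frequencies of maximal sum, is theirs, and so is the formula for the integer which labels the operation. Working through one size of cluster at a time is an idea found in~\cite{B89,FJMMT,JM}, and erasing pairs while recording their positions is similar in spirit to $10$-elimination in the box-ball system (see~\cite{KS}). The step which we have not seen elsewhere is to evaluate the label at \emph{every} position, and to use the resulting sequence in place of the partition. An insertion adds two equal entries to this sequence and changes none of the others. Insertions of pairs with the same sum therefore commute, and no particle has to be followed or found again. Invertibility comes down to the familiar fact that a multiset splits in a unique way into a set and a collection of pairs.

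\medskip

Section~\ref{sec:setup} introduces the encoding and proves two lemmas about it. Theorem~\ref{th:bij} is deduced in Section~\ref{sec:bij}, and the two corollaries in Section~\ref{sec:cor}. The proofs use none of the results quoted above.

\section{The setup for the proof}\label{sec:setup}

Fix an integer $k\geq1$, which plays the role of $r-1$.

\subsection{The code of a partition}

\begin{Definition}\label{def:code}
The \emph{code} (at level $k$) of a partition $f$ is the sequence $c(f)=(c_u(f))_{u\geq0}$ given by
\begin{equation}\label{eq:code}
c_u(f):=k(u+1)-2(f_0+\dots+f_{u-1})-f_u.
\end{equation}
\end{Definition}

With the convention $f_{-1}=c_{-1}(f)=0$, this is equivalent to
\begin{equation}\label{eq:diff}
c_u(f)-c_{u-1}(f)=k-f_{u-1}-f_u\qquad(u\geq0).
\end{equation}
Three facts can be read directly from~\eqref{eq:diff}.
\begin{enumerate}
\item[(C1)] A partition is determined by its code.
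\item[(C2)] We have $f\in\cA_{k+1}$ if and only if $c(f)$ is non-decreasing, and $f\in\cA_k$ if and only if $c(f)$ is strictly increasing.
\item[(C3)] If $f\in\cA_{k+1}$, then $c_0(f)\geq0$, and $c_u(f)-c_{u-1}(f)=k$ for all large $u$.
\end{enumerate}
For $f\in\cA_{k+1}$ we may thus regard $c(f)$ as an infinite multiset of non-negative integers with finitely many repetitions, and this multiset determines $f$. We write $\uplus$ for the union of multisets, in which multiplicities add.

\subsection{Adding and removing a pair}

The next lemma contains the only real computation in the proof.

\begin{Lemma}\label{lem:key}
Let $g$ be a partition, let $u\geq0$ and $0\leq y\leq k$, and put
$$f:=(g_0,\dots,g_{u-1},\,y,\,k-y,\,g_u,g_{u+1},\dots),\qquad x:=c_u(g)+g_u-y.$$
Then
$$c(f)=\bigl(c_0(g),\dots,c_{u-1}(g),\,x,\,x,\,c_u(g),c_{u+1}(g),\dots\bigr),$$
and
\begin{equation}\label{eq:one}
\ell(f)=\ell(g)+k,\qquad|f|=|g|+2\ell(g)+x.
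\end{equation}
\end{Lemma}

\begin{proof}
By~\eqref{eq:code}, we have $c_v(f)=c_v(g)$ for $v<u$, and
$$c_u(f)=k(u+1)-2(g_0+\dots+g_{u-1})-y=x.$$
Since $f_u+f_{u+1}=k$, \eqref{eq:diff} gives $c_{u+1}(f)=x$. For $v\geq u$, \eqref{eq:code} gives $c_{v+2}(f)=c_v(g)+2k-2k=c_v(g)$.

The formula for the length is clear. As the entries $g_u,g_{u+1},\dots$ have moved two places to the right,
\[
|f|-|g|=uy+(u+1)(k-y)+2\bigl(\ell(g)-g_0-\dots-g_{u-1}\bigr)=x+2\ell(g).\qedhere
\]
\end{proof}

It follows that two equal entries can always be added to a code, or removed from it.

\begin{Lemma}\label{lem:pair}
Let $x$ be a non-negative integer.
\begin{enumerate}
\item For every $g\in\cA_{k+1}$, there is $f\in\cA_{k+1}$ such that $c(f)=c(g)\uplus\{x,x\}$ and~\eqref{eq:one} holds.
\item If $f\in\cA_{k+1}$ and $x$ occurs at least twice in $c(f)$, there is $g\in\cA_{k+1}$ such that $c(f)=c(g)\uplus\{x,x\}$.
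\end{enumerate}
\end{Lemma}

\begin{proof}
(1) By (C3), there is $u\geq0$ with $c_{u-1}(g)\leq x\leq c_u(g)$. Put $y:=g_u+c_u(g)-x$. By~\eqref{eq:diff},
$$0\leq y\leq g_u+c_u(g)-c_{u-1}(g)=k-g_{u-1}\leq k,$$
so Lemma~\ref{lem:key} applies. The code of the resulting partition $f$ is non-decreasing by the choice of $u$, so $f\in\cA_{k+1}$.

(2) Take $u\geq0$ with $c_u(f)=c_{u+1}(f)=x$. Then $f_u+f_{u+1}=k$ by~\eqref{eq:diff}. Let $g$ be the sequence $f$ with these two entries deleted. By Lemma~\ref{lem:key}, $c(g)$ is $c(f)$ with the corresponding two entries deleted. It is still non-decreasing, so $g\in\cA_{k+1}$.
\end{proof}

\section{Proof of Theorem~\ref{th:bij}}\label{sec:bij}

\subsection{From $\cA_k$ to $\cA_{k+1}$}

\begin{Proposition}\label{prop:step}
Let $k\geq1$. The relation
\begin{equation}\label{eq:split}
c(f)=c(g)\uplus\pi\uplus\pi,
\end{equation}
in which both codes are taken at level $k$, defines a bijection $\Phi_k:(g,\pi)\mapsto f$ from $\cA_k\times\{\text{partitions}\}$ to $\cA_{k+1}$. If $\pi$ has $n$ parts, then
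\begin{equation}\label{eq:stats}
\ell(f)=\ell(g)+kn,\qquad|f|=|g|+2n\ell(g)+kn(n-1)+|\pi|.
\end{equation}
\end{Proposition}

\begin{proof}
Given $(g,\pi)$, apply Lemma~\ref{lem:pair}~(1) once for each part of $\pi$, in any order. This produces $f\in\cA_{k+1}$ satisfying~\eqref{eq:split}, and $f$ is unique by (C1). The successive applications are to partitions of lengths $\ell(g)+pk$ for $p=0,\dots,n-1$, so summing~\eqref{eq:one} gives~\eqref{eq:stats}.

Conversely, let $f\in\cA_{k+1}$. By (C2), the code of an element of $\cA_k$ has no repetition. So~\eqref{eq:split} forces a value occurring $m$ times in $c(f)$ to occur $\lfloor m/2\rfloor$ times in $\pi$. This determines $\pi$, which is finite by (C3), and then determines $g$ by (C1). Such a $g$ exists: applying Lemma~\ref{lem:pair}~(2) once for each part of $\pi$ leaves a partition whose code has no repetition, that is, an element of $\cA_k$.
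\end{proof}

\subsection{The map $\Lambda$ and its inverse}

\begin{proof}[Proof of Theorem~\ref{th:bij}]
We define $\Lambda:\cP_r\to\cA_r$ by induction on $r\geq1$. Each of $\cP_1$ and $\cA_1$ has a single element, of weight and length $0$. For $r=k+1$, write $\bla\in\cP_{k+1}$ as $(\bla',\pi)$, with $\bla'\in\cP_k$ and $\pi=\lambda^{(k)}$, and set
$$\Lambda(\bla):=\Phi_k\bigl(\Lambda(\bla'),\pi\bigr).$$
This is a bijection by Proposition~\ref{prop:step} and the induction hypothesis. If $\pi$ has $n$ parts, then the sequence $\mu$ attached to $\bla$ consists of $n$ pairs $(k,0)$ followed by the sequence $\mu$ attached to $\bla'$. Hence
$$\ell(\bla)=\ell(\bla')+kn,\qquad|\bla|=|\bla'|+2n\ell(\bla')+kn(n-1)+|\pi|.$$
These are the recursions~\eqref{eq:stats}, so $\Lambda$ preserves length and weight.
\end{proof}

By~\eqref{eq:code}, raising the level by one adds $(1,2,3,\dots)$ to the code of a given partition, and the empty partition has code $(1,2,3,\dots)$ at level $1$. Together with~\eqref{eq:diff} and~\eqref{eq:split}, this shows that $\Lambda$ is the map described by (a), (b) and~\eqref{eq:decode}.

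The inverse is just as explicit. Start with the code of $f$ at level $r-1$. For $j=r-1,\dots,1$, remove pairs of equal entries until none is left, record one part of $\lambda^{(j)}$ for each pair, and subtract $(1,2,3,\dots)$. All the sequences involved are eventually arithmetic progressions, so both computations are finite.

\begin{ex}
Let $r=4$, $\lambda^{(1)}=(3,1)$, $\lambda^{(2)}=\emptyset$ and $\lambda^{(3)}=(6,5)$. With the merged entries in bold, we obtain
$$\begin{array}{c|l|l}
j&\text{after (a)}&\text{after (b)}\\\hline
1&1,2,3,4,5,\dots&\mathbf{1},\mathbf{1},1,2,\mathbf{3},\mathbf{3},3,4,5,\dots\\
2&2,3,4,6,8,9,10,12,14,\dots&2,3,4,6,8,9,10,12,14,\dots\\
3&3,5,7,10,13,15,17,20,23,\dots&3,\mathbf{5},\mathbf{5},5,\mathbf{6},\mathbf{6},7,10,13,15,17,20,23,\dots
\end{array}$$
and~\eqref{eq:decode} gives $f=(0,1,2,1,1,2,0,0,0,1,0,\dots)$. Here $(s_1,s_2,s_3)=(4,2,2)$, and both $\bla$ and $f$ have length $8$ and weight $31$. This agrees with the example in~\cite[Section~3.2]{DJK}.
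\end{ex}

\subsection{Comparison with the maps of Dousse, Jouhet and Konan}

Although it is not needed elsewhere, we check that $\Lambda^{-1}$ is the map $\Gamma$ of~\cite[Section~3.3]{DJK}. That map repeats the following step on a sequence $\varphi$, which is initially $f$; in their notation $\varphi=(\eta^{(u)}_{2u},\eta^{(u)}_{2u+1},\dots)$. Let $h=\max_v(\varphi_v+\varphi_{v+1})$, and stop if $h=0$. Otherwise take the least $p$ with $\varphi_p+\varphi_{p+1}=h$, record
$$\kappa=h-\varphi_0+\sum_{v=0}^{p-1}(h-\varphi_v-\varphi_{v+1})$$
as a part of $\lambda^{(h)}$, and delete the entries $\varphi_p$ and $\varphi_{p+1}$.

By~\eqref{eq:diff}, $\kappa$ is the entry $c_p(\varphi)$ of the code at level $h$. By Lemma~\ref{lem:key}, the step removes two copies of $\kappa$ from this code. The steps with $h=k$ continue until the code at level $k$ has no repetition, so together they compute $\Phi_k^{-1}$. Therefore $\Gamma=\Lambda^{-1}$.

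\section{Proof of Corollaries~\ref{coro:restr} and~\ref{coro:GF}}\label{sec:cor}

\subsection{Proof of Corollary~\ref{coro:restr}}

Put $k=r-1$ and $\pi=\lambda^{(k)}$, and write $f=\Phi_k(g,\pi)$.

(1) Let $t$ be an integer and $v\in\{0,1\}$. The inequality $c_v(f)\geq t$ says that at most $v$ entries of $c(f)$ are smaller than $t$. Each part of $\pi$ contributes two entries to~\eqref{eq:split}, so
$$c_v(f)\geq t\iff c_v(g)\geq t\text{ and all parts of $\pi$ are at least }t.$$
Now $c_0(f)=k-f_0$ and $c_1(f)=2k-2f_0-f_1$, and likewise for $g$. Taking $(v,t)=(0,k-a)$ and $(v,t)=(1,2k-a-b)$ gives, for any $a,b\geq0$,
\begin{align*}
f_0\leq a&\iff g_0\leq a\text{ and all parts of $\lambda^{(k)}$ are at least }k-a,\\
2f_0+f_1\leq a+b&\iff 2g_0+g_1\leq a+b\text{ and all parts of $\lambda^{(k)}$ are at least }2k-a-b.
\end{align*}
We iterate down to the empty partition, which satisfies both inequalities. The conditions on $f$ are thus equivalent to all parts of each $\lambda^{(j)}$ being at least $\max(0,j-a,2j-a-b)$. This maximum equals $m_j$ when $a\leq b$.

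(2) We have $f_u+f_{u+1}=k$ exactly when $c_u(f)=c_{u+1}(f)$, and then~\eqref{eq:code} gives
$$uf_u+(u+1)f_{u+1}=k(u+1)-f_u\equiv c_u(f)\pmod2.$$
So~\eqref{eq:parity} says that every repeated value in $c(f)$ is congruent to $\varepsilon$. By~\eqref{eq:split}, the repeated values are exactly the values of the parts of $\pi$.\qed

\subsection{Proof of Corollary~\ref{coro:GF}}

The partition $\mu$ is the union of the multisets $\{0,2,\dots,2s_j-2\}$ for $1\leq j\leq r-1$. Its length is therefore $\sum_js_j$ and its weight is $\sum_j(s_j^2-s_j)$. Partitions with $n$ parts, all at least $m$, have generating function $q^{mn}/(q)_n$. Since $m_0=0$, summation by parts gives
$$\sum_{j=1}^{r-1}m_j(s_j-s_{j+1})=\sum_{j=1}^{r-1}(m_j-m_{j-1})s_j=(s_{a+1}+\dots+s_{r-1})+(s_{b+1}+\dots+s_{r-1}),$$
and adding $|\mu|$ to this gives $E(s)$. Theorem~\ref{th:bij} and Corollary~\ref{coro:restr}~(1) now yield~\eqref{eq:GF1}.

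For~\eqref{eq:GF2}, note that $m_{r-1}=2(r-1)-a-b\equiv a+b\pmod2$. By Corollary~\ref{coro:restr}~(2), the only change is that the parts of $\lambda^{(r-1)}$ must lie in $\{m_{r-1}+\delta,\,m_{r-1}+\delta+2,\dots\}$. Their generating function becomes $q^{(m_{r-1}+\delta)s_{r-1}}/(q^2;q^2)_{s_{r-1}}$, which proves~\eqref{eq:GF2}.\qed

\end{document}
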